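\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Synchronization of Equitable and Non-Equitable Clusters in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a nonlinear criterion, in terms of transverse Lyapunov exponents, for a pair or subset of network nodes to synchronize. We show that the known linear test can predict synchronization that does not occur, and that stable patterns need not be equitable partitions. In a ring of six identical oscillators, one pair of opposite nodes can synchronize robustly while no other pair does. For undirected networks with nondegenerate transverse blocks, we prove that the stable patterns are exactly the intersections of equitable partitions.
\end{abstract}

\maketitle

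\section{Introduction}

Cluster synchronization (CS) is usually analyzed by selecting a partition of the nodes that the dynamics preserves and linearizing about it. Reference \cite{pecora} did this for the orbits of the symmetry group, using a transformation $T$ that block diagonalizes the variational equation. Reference \cite{siddique} passed to equitable partitions \cite{schaub} and asked whether a given pair or subset of nodes synchronizes. Its answer, which we call the \emph{table rule}, is that the nodes synchronize when every row of $T$ that tells them apart belongs to a block with negative maximum Lyapunov exponent (MLE). Reference \cite{zhang} obtained the finest blocks without using symmetry, and Refs.\ \cite{brady,lodi} treated directed networks. These methods are linear and examine one equitable partition at a time. Reference \cite{abs} related the nonlinear stability of a single invariant subspace to the exponents of its invariant measures. Reference \cite{joly} proved that exact synchrony in generic network differential equations is equitable.

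Here we study the question of Ref.\ \cite{siddique} for the nonlinear system, with no partition fixed in advance. Two nodes can converge to each other while the orbit alternates between several equitable partitions, none of which is stable. We give a criterion that covers this situation and corrects the table rule. We then show that alternation produces stable patterns that are \emph{not equitable}, and so lie outside the scope of the methods above. Our main result is a complete list of the stable patterns of any undirected network with nondegenerate transverse blocks.

Several ingredients are known. Intersections of equitable partitions need not be equitable \cite{stewart}. Robust heteroclinic cycles with connections in synchrony subspaces were constructed in Refs.\ \cite{aguiar,field,garrido}, for specially chosen networks. Our criterion adapts the average Lyapunov functions and invariant-measure conditions of population dynamics \cite{hofbauer,schreiber}. To our knowledge, stable non-equitable patterns and their classification are new.

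Section \ref{sec:part} defines the partitions and patterns. Section \ref{sec:stab} presents the criterion, Sec.\ \ref{sec:non} the non-equitable clusters, and Sec.\ \ref{sec:class} the classification. The longer proofs are in the appendices.

\section{Equitable partitions and their intersections}\label{sec:part}

As in Ref.\ \cite{siddique}, the dynamics is
\begin{equation}\label{eq:model}
x_i[n+1]=F(x_i[n])+\sigma\sum_{j=1}^N A_{ij}H(x_j[n]),\qquad x_i\in\mathbb R^d,
\end{equation}
with $\sigma\ne0$. We write $\Phi$ for the resulting map of $\mathbb R^{Nd}$. The network is strongly connected and $A_{ij}\ge0$. It may be weighted and, unless stated otherwise, directed. The functions $F,H$ are $C^2$, with the topology of $C^2$ convergence on compact sets. A property is \emph{typical} if it holds on a countable intersection of open dense sets of pairs $(F,H)$. By Baire's theorem, every nonempty open set contains typical pairs.

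For a partition $P$, let $\Delta_P\subset\mathbb R^N$ consist of the vectors that are constant on its cells. The same symbol denotes $\Delta_P\otimes\mathbb R^d$, and $\pi_P$ is the orthogonal projector onto $\Delta_P^\perp$. The partition is \emph{equitable} if $A\Delta_P\subset\Delta_P$, and then $\Phi(\Delta_P)\subset\Delta_P$. Two nodes share a cell of the \emph{intersection} $P\wedge P'$ if they share a cell of both $P$ and $P'$.

Given an equitable $R$ and a set of vectors $U$, let $P(R;U)$ be the coarsest equitable refinement of $R$ on whose cells all vectors of $U$ are constant. It is found by color refinement, that is, by repeatedly splitting cells according to the inputs their nodes receive \cite{belykh}. Its subspace is the smallest one that contains $\Delta_R$ and $U$ and is closed under $A$ and under the entrywise product $\circ$.

Our running example is the ring with nodes $1,\dots,6$ in cyclic order and $R=\{1,4\},\{2,3,5,6\}$. (The blue and green nodes of the example in Ref.\ \cite{siddique} form such a ring.) A basis of $\Delta_R^\perp$ is
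\begin{equation}\label{eq:rows}
\begin{aligned}
u_1&=(0,1,1,0,-1,-1), & u_2&=(0,1,-1,0,1,-1),\\
u_3&=(0,1,-1,0,-1,1), & u_4&=(1,0,0,-1,0,0).
\end{aligned}
\end{equation}
Here $Au_1=u_1$, $Au_2=-u_2$, $Au_3=2u_4-u_3$ and $Au_4=u_3$. The transverse blocks are thus $\{u_1\}$, $\{u_2\}$ and $\{u_3,u_4\}$, and
\begin{equation}\label{eq:closures}
\begin{aligned}
P(R;u_1)&=\{1,4\},\{2,3\},\{5,6\},\\
P(R;u_2)&=\{1,4\},\{2,5\},\{3,6\},\\
P(R;u_3)=P(R;u_4)&=\{1\},\{4\},\{2,6\},\{3,5\}.
\end{aligned}
\end{equation}
The first two intersect in $Q_*=\{1,4\},\{2\},\{3\},\{5\},\{6\}$, which is not equitable.

The \emph{pattern} of an orbit is the partition in which $i$ and $j$ share a cell when $|x_i[n]-x_j[n]|\to0$. A \emph{trapping region} is a nonempty compact set $K$ with $\Phi(K)\subset\operatorname{int}K$. A set of nodes $I$ \emph{synchronizes on $K$} if $|x_i[n]-x_j[n]|\to0$ for all $i,j\in I$, uniformly over $x[0]\in K$. Equivalently, these nodes agree on the attractor $K_\infty=\bigcap_n\Phi^n(K)$.

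We call a partition $Q$ \emph{stable} if there are a dimension $d$, a set $K$ and a nonempty open set of pairs $(F,H)$ such that, for each of these pairs, $K$ is a trapping region, every cell of $Q$ synchronizes on $K$, and Lebesgue almost every orbit in $K$ has pattern exactly $Q$.

\section{Stability analysis}\label{sec:stab}

\subsection{Stability of a subset of nodes}

Let $I$ contain at least two nodes, and let $\mathcal E_I$ be the family of equitable partitions that have $I$ inside one cell. For an equitable $P$ and an invariant probability measure $\mu$ on $K$, put
\begin{equation}
\lambda_P(\mu)=\lim_{m\to\infty}\frac1m\int_{\Delta_P}\log\|\pi_PD\Phi^m(y)\pi_P\|\,d\mu(y).
\end{equation}
By the subadditive ergodic theorem, this is the integral over $\Delta_P$ of the MLE transverse to $\Delta_P$. With $\min\emptyset=+\infty$, define
\begin{equation}
\Lambda_I=\sup_{\mu}\ \min_{P\in\mathcal E_I}\lambda_P(\mu),
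\qquad
\Lambda_I^{\rm erg}=\sup_{\mu\ {\rm ergodic}}\ \min_{\substack{P\in\mathcal E_I\\ \mu(\Delta_P)=1}}\lambda_P(\mu).
\end{equation}
The minimizing partition may depend on the measure.

\begin{theorem}\label{th:suff}
Let $K$ be a trapping region and $\gamma>\Lambda_I$. There is a constant $C$ such that
$|x_i[n]-x_j[n]|\le Ce^{\gamma n}$
for all $x[0]\in K$, all $i,j\in I$ and all $n$, both for $(F,H)$ and for all sufficiently $C^1$-close pairs. In particular, $I$ synchronizes exponentially and robustly if $\Lambda_I<0$.
\end{theorem}

\begin{theorem}\label{th:nec}
For typical $(F,H)$:
(a) the pattern of every bounded orbit is an intersection of equitable partitions;
(b) if $I$ synchronizes on a trapping region, then $\Lambda_I^{\rm erg}\le0$ there.
\end{theorem}

The proofs are in Appendices \ref{app:suff} and \ref{app:nec}. The two conditions agree, apart from the marginal value zero, when $K$ carries a single invariant measure. They also agree when $\mathcal E_I$ has a finest member $P_*$. In that case $\lambda_{P_*}(\mu)\le\lambda_P(\mu)$ whenever $P\in\mathcal E_I$ and $\mu(\Delta_P)=1$, so the ergodic decomposition gives $\Lambda_I\le\Lambda_I^{\rm erg}$.

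To see what is gained from several partitions, suppose the only ergodic measures are two saddles in $\Delta_{P_1}\cap\Delta_{P_2}$, with $P_1,P_2\in\mathcal E_I$. Let $(\lambda_{P_1},\lambda_{P_2})$ equal $(-c_1,e_1)$ at one saddle and $(e_2,-c_2)$ at the other, with all $c_k,e_k>0$. Each partition is unstable at one of the saddles. Nevertheless $\Lambda_I<0$ if $c_1c_2>e_1e_2$, which is the familiar condition for an attracting heteroclinic cycle \cite{krupa}.

\subsection{Correcting the table rule}

Let the network be undirected. Let $\mu$ be ergodic and let $R$ be the coarsest equitable partition with $\mu(\Delta_R)=1$. Denote by $E_c$ the diagonal indicator matrices of its cells, and by $\mathcal A_R$ the algebra generated by $A$ and the $E_c$. The variational equation decouples into the irreducible blocks of $\mathcal A_R$ \cite{zhang}.

If an equitable $P$ refines $R$, then $\Delta_P$ is $\mathcal A_R$-invariant. Each block therefore lies in $\Delta_P$ or embeds in $\mathbb R^N/\Delta_P$, and $\lambda_P(\mu)$ is the largest MLE among blocks of the second kind. The sign of the minimum in $\Lambda_I^{\rm erg}$ can thus be found from the usual block exponents:
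\begin{itemize}
\item Collect in $U$ the rows of $T$ that belong to transverse blocks with nonnegative MLE.
\item Compute $P(R;U)$ by color refinement.
\item The minimum is negative exactly when $I$ lies in one cell of $P(R;U)$.
\end{itemize}
If only the strictly positive MLEs are collected, the same steps decide whether the minimum is nonpositive.

The table rule asks only that the vectors of $U$ be constant on $I$, and this is not enough. In the ring, let $u_1,u_2$ be unstable and $\{u_3,u_4\}$ stable, as happens for an open set of dynamics (Appendix \ref{app:con}). The table rule predicts that nodes 1 and 4 synchronize. However, $u_1\circ u_2=u_3$ and $Au_3$ separates these nodes, so $P(R;u_1,u_2)$ consists of singletons. By Theorem \ref{th:nec}(b), for typical dynamics they do not synchronize on any trapping region containing this state. The failure is a nonlinear effect, related to the reluctant synchrony breaking of Ref.\ \cite{gracht}.

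\section{Synchronization of non-equitable clusters}\label{sec:non}

The outcome changes when $u_1$ and $u_2$ become unstable in turn. From here on the network is undirected. We call a unit vector $u\perp\Delta_R$ \emph{isolated} if $uu^T\in\mathcal A_R$.

The all-ones matrix $\mathbf 1\mathbf 1^T$ belongs to $\mathcal A_R$. Indeed, the Perron vector $v$ of $A$ is the lift of that of the quotient network, so $v\in\Delta_R$. Its eigenvalue is simple, so $vv^T$ is a polynomial in $A$. Multiplying on both sides by $\operatorname{diag}(v)^{-1}\in\operatorname{span}\{E_c\}$ gives $\mathbf 1\mathbf 1^T$. It follows that $\pi_R\in\mathcal A_R$.

The vectors (\ref{eq:rows}), once normalized, are isolated. To see this, let $\Pi$ and $\Pi'$ be the matrices $E_c\pi_R$ of the four-node and the two-node cell. Then $u_4u_4^T=\Pi'$, the matrix $u_3u_3^T$ is a multiple of $\Pi A\Pi'A\Pi$, and $u_1u_1^T=(\Pi+\Pi A\Pi)/2$. Subtracting the last two from $\Pi$ gives $u_2u_2^T$.

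In general, let $u_1,\dots,u_r$ be orthonormal isolated vectors, and write $P[S]=P(R;\{u_k\}_{k\in S})$. A \emph{schedule} is a cyclic list of pairs $(S_m,k_m)$, $m\in\mathbb Z/L\mathbb Z$, such that
\begin{equation}
k_m\notin S_m,\qquad S_{m+1}\subset S_m^+:=S_m\cup\{k_m\}.
\end{equation}
At stage $m$ the modes in $S_m$ are excited, and the growth of mode $k_m$ triggers the next stage. Put $P_m=P[S_m^+]$.

\begin{theorem}\label{th:real}
(a) For every schedule, $Q=\bigwedge_mP_m$ is stable, and its cells synchronize exponentially.

(b) Suppose also that $u_{k_{m+1}}\notin\Delta_{P_m}$ for all $m$. Then the open set of dynamics can be chosen so that, for almost every orbit in $K$,
\begin{equation}\label{eq:avg}
\limsup_{n\to\infty}\frac1n\sum_{t<n}|x_i[t]-x_j[t]|>0
\end{equation}
whenever some $P[S_m]$ separates $i$ and $j$.
\end{theorem}

The proof is in Appendix \ref{app:con}. For the ring, the schedule $(\emptyset,1),(\emptyset,2)$ shows that $Q_*$ is stable. Nodes 1 and 4 converge to each other exponentially and no other pair synchronizes, although $\Delta_{Q_*}$ is not preserved by typical dynamics. In this example the nodes of the four-node cell separate in bursts.

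Part (b) shows that non-equitable patterns also appear in the time-averaged error used in Ref.\ \cite{siddique}. Take a path $v_0,\dots,v_q$ and $q$ copies of the ring, and join nodes 1 and 4 of the $s$th ring to $v_s$, $s=1,\dots,q$. Call this network $G_q$. Its coarsest equitable partition consists of the single path nodes and the two cells of each ring. These classes are distinguished by their distance from the unique leaf $v_0$, their degree and the degrees of their neighbors. The vectors (\ref{eq:rows}) of every ring are isolated, by the same computation as above.

For $q\ge2$, use $u_1,u_2$ in the first ring and the copy of $u_1$ in the second, indexed by $1,2,1'$, with the schedule
\[
(\emptyset,1),\quad(\{1\},1'),\quad(\emptyset,2),\quad(\{2\},1').
\]
This schedule satisfies the hypothesis of (b). In the first ring, nodes 1 and 4 synchronize exponentially and every other pair satisfies (\ref{eq:avg}). The partition defined by vanishing time-averaged error is therefore not equitable.

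\section{Stable patterns of $A$-networks}\label{sec:class}

Let $R$ now be the coarsest equitable partition, with $M$ cells. We call the network \emph{nondegenerate} if $\Delta_R^\perp$ has an orthonormal basis $u_1,\dots,u_{N-M}$ of isolated vectors. This holds if $A$ has no repeated eigenvalue on $\Delta_R^\perp$. More generally, by Wedderburn's theorem, it holds if the real transverse blocks are pairwise inequivalent and irreducible over $\mathbb C$.

\begin{theorem}\label{th:class}
In a nondegenerate network the following are equivalent:

(i) $Q$ is stable;

(ii) $Q$ is an intersection of equitable partitions;

(iii) $Q=Q_S:=R\wedge\bigwedge_{k\in S}P(R;u_k)$ for some $S\subset\{1,\dots,N-M\}$.
\end{theorem}

\begin{proof}
An open set of dynamics contains a typical pair, so (i) implies (ii) by Theorem \ref{th:nec}(a).

Let $P$ be equitable. It refines $R$, so $\Delta_P$ is invariant under each $u_ku_k^T$. Hence each $u_k$ lies in $\Delta_P$ or is orthogonal to it. With $S=\{k:u_k\in\Delta_P\}$, the space $\Delta_P$ is spanned by $\Delta_R$ and the $u_k$, $k\in S$. Thus $Q_S$ refines $P$. Conversely, $P$ refines each $P(R;u_k)$, $k\in S$, so $P=Q_S$. Since $Q_S\wedge Q_{S'}=Q_{S\cup S'}$, (ii) implies (iii).

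For nonempty $S$, (iii) implies (i) by Theorem \ref{th:real} with the stages $(\emptyset,k)$, $k\in S$. For $S=\emptyset$, take $H=0$ and $F$ locally constant near $M$ fixed points, and assign one fixed point to each cell. All nearby systems contract a small ball to a fixed point with pattern $R$.
\end{proof}

The stable patterns are thus encoded in a table with $N-M$ rows, whose $k$th row lists the cell of $P(R;u_k)$ containing each node. They are the partitions obtained by selecting rows and splitting the cells of $R$ according to the selected entries.

In $G_q$ each ring admits five equitable choices: $R$, the three partitions (\ref{eq:closures}), and the partition into singletons. Taking intersections adds $Q_*$. So $G_q$, which has $7q+1$ nodes, has $5^q$ equitable partitions and $6^q$ stable patterns. An analysis restricted to equitable partitions sees an exponentially small fraction of them.

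The last statement, proved in Appendix \ref{app:deg}, concerns networks that may have repeated blocks.

\begin{proposition}\label{pr:deg}
(a) Fix any network, $\sigma$, $\delta$, and any intersection $Q$ of equitable partitions. For large $\beta$, the opto-electronic model $F=\beta\sin^2(x+\delta)$, $H=\sin^2(x+\delta)$, and every $C^1$-close pair, has a bounded orbit with pattern $Q$.

(b) The complete tripartite graph $K_{3,3,3}$ has two equitable partitions whose intersection is not stable.
\end{proposition}

The orbits in (a) are unstable, but they show that Theorem \ref{th:nec}(a) is sharp for every network. Part (b) shows that nondegeneracy cannot simply be dropped from Theorem \ref{th:class}.

\section{Conclusions}

Whether a subset of nodes synchronizes depends on all the equitable partitions that keep it together. Modes that are unstable at the same time must be color refined jointly, which can separate nodes that the table rule keeps together. Modes that are unstable in turn are refined separately, and the resulting partitions are intersected. In nondegenerate networks, this second operation yields every stable pattern.

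Three questions are left open. The conditions $\Lambda_I<0$ and $\Lambda_I^{\rm erg}\le0$ need not meet for general attractors. We have not determined which intersections are stable when blocks are repeated. Finally, our open sets of dynamics use high-dimensional nodes, and we do not claim that the scalar opto-electronic model has stable non-equitable patterns.

\appendix

\section{Proof of the stability criterion}\label{app:suff}

Write $V_P(y)=|\pi_Py|$, and define on $K$
\[
\rho_{P,m}(y)=\begin{cases}V_P(\Phi^my)/V_P(y), & y\notin\Delta_P,\\ \|\pi_PD\Phi^m(y)\pi_P\|, & y\in\Delta_P.\end{cases}
\]
Since $\pi_P\Phi^m$ vanishes on $\Delta_P$, the mean value inequality on the segment from $y-\pi_Py$ to $y$ shows that $\rho_{P,m}$ is bounded and upper semicontinuous.

We first show that every invariant $\mu$ satisfies
\begin{equation}\label{eq:lim}
\lim_{m\to\infty}\frac1m\int_K\log\rho_{P,m}\,d\mu=\lambda_P(\mu).
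\end{equation}
The sets $\Delta_P\subset\Phi^{-1}\Delta_P$ have equal measure, so the restriction of $\mu$ to $K\setminus\Delta_P$ is invariant. For $f_b=\max(\log V_P,-b)$, the integral of $f_b\circ\Phi^m-f_b$ over $K\setminus\Delta_P$ is therefore zero. As $b\to\infty$, the positive and negative parts of this integrand increase to those of $\log\rho_{P,m}$, whose positive part is bounded. Hence $K\setminus\Delta_P$ contributes zero to (\ref{eq:lim}), which proves it.

Suppose Theorem \ref{th:suff} fails. Then there are maps $\Phi_q\to\Phi$ in $C^1$ of the form (\ref{eq:model}), orbits $x^q$ of $\Phi_q$ in $K$, nodes $i,j\in I$ and times $n_q$ with $|x_i^q[n_q]-x_j^q[n_q]|>qe^{\gamma n_q}$. Since $K$ is bounded, $n_q\to\infty$. For $P\in\mathcal E_I$ and $q\ge2$ we have $V_P(x^q[n_q])\ge e^{\gamma n_q}$, so the orbit avoids $\Delta_P$ up to time $n_q$. Along a subsequence, the empirical measures of these segments converge to a $\Phi$-invariant measure $\mu$.

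The function $V_P$ is bounded on $K$ and grows by at most a fixed factor per step. For fixed $m$, telescoping therefore gives
\[
\sum_{t=0}^{n_q-m}\log\frac{V_P(x^q[t+m])}{V_P(x^q[t])}\ge m\gamma n_q-O(1).
\]
Each ratio is at most $\rho_{P,m}(x^q[t])+\epsilon_q$. Here $\epsilon_q\to0$ is the Lipschitz constant of $\Phi_q^m-\Phi^m$ on a ball about the origin containing $K$. Dividing by $n_q$ and using upper semicontinuity, we get $\int\log(\rho_{P,m}+\epsilon)\,d\mu\ge m\gamma$ for every $\epsilon>0$. Let $\epsilon\to0$ and then $m\to\infty$. By (\ref{eq:lim}), $\lambda_P(\mu)\ge\gamma$ for every $P\in\mathcal E_I$, contradicting $\gamma>\Lambda_I$. \qed

\section{Patterns of typical dynamics}\label{app:nec}

We need a counterpart of the theorem of Ref.\ \cite{joly} for maps with additive coupling.

\begin{lemma}\label{lem:back}
For typical $(F,H)$ and every backward orbit $(y[t])_{t\le0}$, the partition into nodes that agree at all times $t\le0$ is equitable.
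\end{lemma}

\begin{proof}
\emph{A rank bound.} Consider a finite orbit segment whose node states take the distinct values $z_1,\dots,z_J$. Equations (\ref{eq:model}) are linear relations among the $3J$ vectors $z_a,F(z_a),H(z_a)$. Their scalar coefficients depend only on which states coincide, so only countably many such systems can occur. We claim that typically no system of rank greater than $J$ has a solution with distinct $z_a$.

Fix such a system and an integer $b$. Having no solution with $|z_a|\le b$ and $|z_a-z_{a'}|\ge1/b$ for $a\ne a'$ is an open condition on $(F,H)$. For density, add arbitrary polynomials of degree less than $J$ to $F$ and $H$. By interpolation, the map from the $z_a$ and the polynomial coefficients to $(z_a,F(z_a),H(z_a))_a$ is a submersion. The solution set is then a manifold of codimension greater than $Jd$, and its projection to the coefficients has measure zero. This proves the claim.

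Attach to node $i$ at time $t$ the \emph{input}
\[
\iota(i,t)=\Big([y_i[t-1]],\ \sum_jA_{ij}[y_j[t-1]]\Big),
\]
where $[z]$ is a formal basis vector indexed by $z\in\mathbb R^d$. Let $\mathcal D$ be the span of the differences $\iota(i,t)-\iota(i',t')$ for which $y_i[t]=y_{i'}[t']$. The rank of the system is $J'+\dim\mathcal D$, where $J'$ counts the values taken after the initial time. Hence $\dim\mathcal D\le J-J'\le N$. Moreover, $\mathcal D=0$ if the segment ends at its initial state.

\emph{Exceptional times.} The bound $\dim\mathcal D\le N$ passes to the whole backward orbit. So all elements of $\mathcal D$ involve only the points of a finite set $Z_0$. Call $t$ \emph{exceptional} if two nodes have equal states but different inputs at time $t$. Some node then has its state in $Z_0$ at time $t-1$.

For each value $z$ taken on the orbit, fix one input that produces it. Let $Z_{s+1}$ consist of $Z_0$ and the points occurring in the fixed inputs of the elements of $Z_s$. These sets are finite. If $y_i[t]\in Z_s$, then $\iota(i,t)$ involves only points of $Z_{s+1}$. Because $A\ge0$, no terms of $\iota(i,t)$ cancel. Thus node $i$ and all the nodes feeding it have states in $Z_{s+1}$ at time $t-1$. By strong connectivity, all states at time $t-N$ lie in $Z_{N-1}$ whenever $t$ is exceptional.

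If there were infinitely many exceptional times, $y[t]$ would take one value at times $t_1>t_2>\cdots$. Every segment $[t_q,t_1]$ would have $\mathcal D=0$, so no time $t\le t_1$ would be exceptional. This is a contradiction.

\emph{Conclusion.} At a non-exceptional time, two nodes have equal states exactly when they have equal inputs. The partition by equal states at that time is then one round of color refinement of the preceding partition. Far enough in the past, these partitions can only coarsen as $t$ decreases, so they become a constant partition $P$. It is unchanged by refinement, hence equitable. By invariance, $y[t]\in\Delta_P$ for all $t\le0$.
\end{proof}

\emph{Proof of Theorem \ref{th:nec}(a).} The $\omega$-limit set $\Omega$ of a bounded orbit satisfies $\Phi(\Omega)=\Omega$, so it is a union of backward orbits. Two nodes synchronize exactly when they agree on $\Omega$. The pattern is therefore the intersection of the partitions given by Lemma \ref{lem:back}.

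\emph{Proof of Theorem \ref{th:nec}(b).} We use the following facts about a $C^2$ map, not necessarily invertible, and an ergodic measure $\mu$ with compact support. For almost every backward orbit, the tangent space at $y=y[0]$ splits as $E^u\oplus E^{cs}$. Here $E^u$ corresponds to the positive exponents, and vectors in $E^{cs}$ have nonpositive forward growth rates \cite{flq}. There is also a $C^1$ disk through $y$, tangent to $E^u$, each of whose points has a backward orbit asymptotic to the given one \cite{ruelle}.

Since $\operatorname{supp}\mu\subset K_\infty\subset\operatorname{int}K$, these backward orbits lie in $K$, and the disk lies in $K_\infty$. Every point of $K_\infty$ has a backward orbit in $K_\infty$, along which the nodes of $I$ agree. Lemma \ref{lem:back} gives $K_\infty\subset\bigcup_{P\in\mathcal E_I}\Delta_P$.

Consequently $E^u$ is covered by those $\Delta_P$, $P\in\mathcal E_I$, that contain $y$. A linear space covered by finitely many subspaces lies in one of them, say $\Delta_P$. Discarding a null set of $y$, we may assume $\mu(\Delta_P)>0$, and then $\mu(\Delta_P)=1$ by ergodicity. Finally, $\pi_PD\Phi^n(y)$ annihilates $E^u$, so $\lambda_P(\mu)\le0$. \qed

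\section{Construction of the switching dynamics}\label{app:con}

\subsection{Maps that the network can compute}

Let $c(i)$ be the index of the cell of $R$ containing $i$. A \emph{layer} is a map
\[
X_i\mapsto\varphi_{c(i)}(X_i)+\sum_jA_{ij}\psi_{c(j)}(X_j)
\]
with smooth vector-valued $\varphi_c,\psi_c$. A composition of layers can retain earlier results, apply smooth functions at each node, and multiply by $A$ or $E_c$. It can therefore multiply by any matrix of $\mathcal A_R$, including $\mathbf 1\mathbf 1^T$ and $u_ku_k^T$.

Let $\Gamma$ be a composition of $\ell\ge2$ layers $(\varphi^t,\psi^t)$, $t=0,\dots,\ell-1$. We pad them with zeros to a common dimension and take the last to be the identity. Give each node a clock and a label, and write $v=(t,c,X)$. When the clock and label are within $1/4$ of integers $t\in\{0,\dots,\ell-1\}$ and $c$, set
\[
F^0(v)=\big(t+1\bmod\ell,\ c,\ \varphi_c^t(X)\big),\qquad H^0(v)=\big(0,0,\psi_c^t(X)/\sigma\big),
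\]
and extend these functions smoothly. Finally, double the state to $x=(v,\xi)$ and put
\[
F_\eta(v,\xi)=(F^0(v)+\eta\xi,\ v),\qquad H(v,\xi)=(H^0(v),0).
\]
For $\eta\ne0$, the network map is a diffeomorphism, since it has H\'enon form. Let $\Psi_0$ be its $\ell$th iterate for $\eta=0$. If all clocks are within $1/4$ of $0$ and all labels within $1/4$ of $c(i)$, then $\Psi_0$ sends node $i$ to
\[
v_i=(0,c(i),\Gamma(X)_i),\qquad \xi_i=(\ell-1,c(i),\Gamma(X)_i).
\]

\subsection{The switching map}

Let $X_i$ contain a point $z_i\in\mathbb R^2$, numbers $w_i^1,\dots,w_i^r$, and some readout coordinates. Let $\bar z$ be the mean of the $z_i$. For $|\bar z|\ge1/2$, let $\theta\in\mathbb R/10L\mathbb Z$ be its angle, rescaled. Put $a_k=\langle u_k,w^k\rangle$. The \emph{arc} $m$ is the set where $\tau=\theta-10m\in[-3,7)$.

Choose smooth functions as follows:
\begin{itemize}
\item $s$ is odd and nondecreasing, with $s(a)=4a$ for $|a|\le1/8$ and $s(a)=1$ for $a\ge1/4$.
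\item $b$ is even with values in $[0,1]$. It is $0$ for $|a|\le1/2$ and $1$ for $|a|\ge3/4$.
\item $h$ has values in $[0,1]$. It is $0$ for $\tau\le1$ and $1$ for $\tau\ge2$.
\item $g_k(\theta)\in[0,1]$ vanishes on arc $m$ if $k\notin S_m^+$. On that arc, $g_k=1$ for $k\in S_m$ and $\tau\le2$, for $k=k_m$ and $-1\le\tau\le2$, and for $k\in S_{m+1}$ and $\tau\ge2$. Near $\tau=-3$, $g_k$ is the indicator of $k\in S_m$.
\end{itemize}
On arc $m$ define
\begin{equation}\label{eq:switch}
a_k'=g_k(\theta)s(a_k),\qquad \tau'=10h(\tau)+3(1-h(\tau))\,b(a'_{k_m}).
\end{equation}
These formulas match smoothly between arcs.

The map $\Gamma$ sets every $z_i$ to the unit vector of angle $\theta'=10m+\tau'$, and sets $w^k$ to $a_k'u_k$. This is a composition of layers. Each node can obtain $\bar z$, its own entry of $a_ku_k=u_ku_k^Tw^k$, and $a_k^2=\sum_i(a_ku_k)_i^2$. Moreover, $s(a)/a$ and $b(a)$ are smooth functions of $a^2$. A cutoff extends the formulas to $|\bar z|<1/2$.

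The readout stores finitely many monomials, built from the new $w^k$ and the cell indicators of $R$ by entrywise products and multiplication by $A$. We choose enough monomials that, for every $S$, those involving only $k\in S$ span $\Delta_{P[S]}$ when evaluated at $w^k=u_k$. Monomials are homogeneous in each $w^k$. Hence there is $c_0>0$ with the following two properties:

(R1) If $a_k'=0$ for all $k\notin S$, then $\Psi_0(x)\in\Delta_{P[S]}$.

(R2) If $|a_k'|\ge1/2$ for all $k\in S$, then nodes separated by $P[S]$ differ by at least $c_0$ in $\Psi_0(x)$.

We note in passing that the simpler map $w^k\mapsto s(a_k)u_k$, $k=1,2$, gives the example of Sec.\ \ref{sec:stab}. At $w=0$ it yields a hyperbolic periodic state with multiplier $4$ on $u_1$ and $u_2$, and with all other multipliers zero. The signs of its exponents persist under perturbation.

\subsection{The trapping region}

Consider the sets
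\begin{align*}
W_m&:\ -3\le\tau\le1,\quad |a_k|\ge1/4\ \text{ for }k\in S_m,\\
W_m'&:\ 1\le\tau\le2,\quad |a_k|\ge1/4\ \text{ for }k\in S_m^+,\\
W_m''&:\ 2\le\tau\le7,\quad |a_k|\ge1/4\ \text{ for }k\in S_{m+1}.
\end{align*}
Equation (\ref{eq:switch}) gives four cases:
\begin{enumerate}
\item In $W_m$ with $|a'_{k_m}|\le1/2$, we have $\tau'=0$ and $|a_k'|=1$ on $S_m$.
\item In $W_m$ with $|a'_{k_m}|>1/2$, we have $\tau'\in[0,3]$, $|a_k'|=1$ on $S_m$ and $|a_k'|\ge1/2$ on $S_m^+$. We call this step a \emph{firing}.
\item In $W_m'$, we have $\tau'\in[3,10]$ and $|a_k'|=1$ on $S_m^+$.
\item In $W_m''$, we have $\tau'=10$ and $|a_k'|=1$ on $S_{m+1}$.
\end{enumerate}
In each case the image stays in the union of the listed sets after errors smaller than $1/4$ are added to $\theta$ and the $a_k$.

The outputs of $\Psi_0$ in these cases form a bounded set. Let $B$ be a closed ball about the origin, of radius $\kappa\ge1$, that contains the unit neighborhood of this set. Let $\mathcal N$ be the compact set of $x\in B$ that lie in one of the listed sets, have $|\bar z|\ge1/2$, and have clocks and labels within $1/4$ of $0$ and $c(i)$.

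Let $\Psi=\Phi^\ell$ for any system (\ref{eq:model}) with $\|\Psi-\Psi_0\|_{C^1(B)}<\epsilon$. For small $\epsilon$ we have $\Psi(\mathcal N)\subset\operatorname{int}\mathcal N$. Orbits then visit the arcs in cyclic order. They leave $W_m$ only by firing, and they spend at most two steps of each visit outside $W_m$. Below, $C\ge2$ is a common Lipschitz bound that does not depend on $\epsilon\le1$. We also require
\[
\epsilon\le c_0/4,\qquad \epsilon C^{L-1}\le1/2,\qquad 8\kappa\epsilon C^2\le1.
\]

Fix $\eta\ne0$ so small that $(F_\eta,H)$ is such a system. Put $K_0=\mathcal N$, and choose successive small compact neighborhoods $K_{t+1}$ of $\Phi(K_t)$, so that $\Phi(K_{\ell-1})\subset\operatorname{int}K_0$. Then $K=\bigcup_{t<\ell}K_t$ is a trapping region whose orbits all enter $\mathcal N$. These inclusions, the bound on $\Psi-\Psi_0$, and the invertibility of $D\Phi$ on $K$ all hold on an open neighborhood of $(F_\eta,H)$. This is the required open set.

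\subsection{Synchronization of the cells of $Q$}

Write $V_m=V_{P_m}$. Let $x\in\mathcal N$ lie on arc $m$, and let $\hat x\in B$ be its projection onto $\Delta_{P_m}$. The point $\Psi_0(x)$ lies in $\Delta_{P_m}$ by (R1). So do $\Psi_0(\hat x)$ and $\Psi(\hat x)$, because $P_m$ is equitable. Therefore
\begin{equation}\label{eq:contract}
V_m(\Psi x)=\big|\pi_{P_m}\big[(\Psi-\Psi_0)(x)-(\Psi-\Psi_0)(\hat x)\big]\big|\le\epsilon V_m(x).
\end{equation}
Every $V_{m'}$ grows by at most a factor $C$ per step. The product $\prod_mV_m$ is thus at least halved at each step, and $\min_mV_m(\Psi^nx)\le\kappa2^{-n/L}$. Since $\Delta_{P_m}\subset\Delta_Q$, the cells of $Q$ synchronize uniformly and exponentially. The intermediate iterates of $\Phi$ change only the constant.

\subsection{Separation of the other pairs}

Suppose an orbit stays in $W_m$ forever, and write $a=a_{k_m}$. After one step $\tau>-1/4$, so $g_{k_m}=1$. If $|a|\ge1/8$ at such a time, then $|a|>1/4$ one step later, and the following step leaves $W_m$. The orbit must therefore remain in the part of $W_m$ where $\tau\ge-1/4$ and $|a|\le1/8$. The signs of the $a_k$, $k\in S_m$, stay constant.

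On this part, for given signs, $\Psi_0(x)=Y(a(x))$ for a smooth curve $Y$ with $a(Y(\alpha))=4\alpha$. We take $C$ to bound the Lipschitz constants of these curves as well. The difference $\zeta$ between two orbits that stay there with the same signs obeys
\[
|a(\zeta')|\ge4|a(\zeta)|-\epsilon|\zeta|,\qquad |\zeta'|\le C|a(\zeta)|+\epsilon|\zeta|.
\]
Since $\epsilon C\le1$, the cone $|\zeta|\le C|a(\zeta)|$ is preserved, and within it $|a(\zeta)|$ at least triples at each step. This is impossible for two distinct bounded orbits. Hence each line parallel to the gradient of $a$ contains at most one point whose orbit stays there with the given signs. By Fubini's theorem these points form a null set. Its preimages in $K$ are also null, because $\Phi$ is a local diffeomorphism there.

Almost every orbit therefore fires infinitely often on every arc. After a firing on arc $m$, (R2) shows that nodes separated by $P_m$ differ by at least $c_0/2$. The pattern is exactly $Q$, which proves Theorem \ref{th:real}(a).

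\subsection{Time averages}

Let $u=u_{k_{m+1}}$. The subspace $\Delta_{P_m}$ is invariant under $uu^T$. The hypothesis of (b) therefore gives $u\perp\Delta_{P_m}$, and so $|a_{k_{m+1}}|\le V_m$.

Let $n_p$ be the number of $\Psi$-steps in the $p$th visit to an arc, say arc $m$. By (\ref{eq:contract}), $V_m\le\kappa\epsilon^{n_p}$ on entering the next arc. During the following $2n_p$ steps, $V_m\le\kappa(\epsilon C^2)^{n_p}\le1/8$, so no firing occurs. Thus $n_{p+1}\ge2n_p$, and each visit lasts at least as long as all the earlier ones together.

All but two steps of a visit to arc $m$ start in $W_m$. By (R2), after each of these steps the nodes separated by $P[S_m]$ differ by at least $c_0/2$. The upper limit in (\ref{eq:avg}) is therefore at least $c_0/(4\ell)$. \qed

\section{Networks with repeated blocks}\label{app:deg}

\emph{Proof of Proposition \ref{pr:deg}(a).} We use symbolic coding near an anti-integrable limit \cite{aubry}. Near $\beta/2$, choose two disjoint intervals $J_0,J_1$ within one period of $H$, on each of which $H$ runs monotonically between $1/4$ and $3/4$. The inverse branches $G_0,G_1$ of $F$ on these intervals are defined on $[\beta/4,3\beta/4]$ and have Lipschitz constant $O(1/\beta)$. Given symbols $s_i[n]\in\{0,1\}$, consider the equations
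\[
x_i[n]=G_{s_i[n]}\Big(x_i[n+1]-\sigma\sum_jA_{ij}H(x_j[n])\Big),\qquad x_i[n]\in J_{s_i[n]}.
\]
For large $\beta$, the right-hand side is a contraction in the supremum norm, and its fixed point is an orbit. Two symbol sequences that agree at times $n,\dots,n+t$ give states that differ by $O(2^{-t})$ at time $n$. If the symbols from time $n$ on are constant on the cells of an equitable $P$, uniqueness gives $x[n]\in\Delta_P$. All these estimates survive $C^1$-small perturbations.

Let $Q=\bigwedge_kP_k$. Take all symbols to be zero except at a sequence of times whose gaps tend to infinity. At these times, let the symbol vector run cyclically through the indicators of all cells of all the $P_k$. Windows of increasing length then contain at most one nonzero symbol vector, so the orbit approaches $\bigcup_k\Delta_{P_k}\subset\Delta_Q$. Nodes separated by $Q$ receive different symbols infinitely often. The pattern is therefore $Q$.

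\emph{Proof of Proposition \ref{pr:deg}(b).} Take two triangles of $K_{3,3,3}$ that share exactly one node. Let $f_1,f_2$ be their indicator vectors and let $e=f_1\circ f_2$. Since $Af_k=2\cdot\mathbf 1$, the spaces $\Delta_k=\operatorname{span}\{\mathbf 1,f_k\}$ belong to equitable partitions. The intersection $Q$ of these partitions has $\Delta_Q=\operatorname{span}\{\mathbf 1,f_1,f_2,e\}$.

The shared node is adjacent to only two of the four nodes outside the triangles, so $Ae\notin\Delta_Q$. The subspace of any equitable coarsening of $Q$ thus lies in $\operatorname{span}\{\mathbf 1,f_1,f_2\}$. Being closed under entrywise squaring, it lies in $\Delta_1$ or in $\Delta_2$.

Suppose $Q$ is stable, with region $K$, and let $\Delta_0=\operatorname{span}\{\mathbf 1\}$. On $\Delta_0$ the dynamics is $F+6\sigma H$. On the six-dimensional space $\ker A$, which contains $f_k-\mathbf 1/3$, perturbations evolve by $DF$. Let $\lambda_*$ be the supremum of the MLEs of this cocycle over the ergodic measures on $K\cap\Delta_0$, with $\lambda_*=-\infty$ if there are none.

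If $\lambda_*>0$, the unstable disk of Appendix \ref{app:nec} has a tangent space containing $\ker A\otimes\nu$ for some $\nu\ne0$. The disk lies in $K_\infty\subset\Delta_Q$, which is impossible since $6>4$. So $\lambda_*\le0$ throughout the open set of dynamics. Replacing $(F,H)$ by $((1+\epsilon)F,\ H-\epsilon F/(6\sigma))$ keeps the synchronous dynamics and adds $\log(1+\epsilon)$ to $\lambda_*$. Hence $\lambda_*<0$ throughout.

Now take a typical pair in the open set. Lemma \ref{lem:back} gives $K_\infty\subset\Delta_1\cup\Delta_2$. For a continuous matrix cocycle over a compact space, the maximal uniform growth rate equals the supremum of the ergodic MLEs \cite{morris}. So some iterate $\Phi^m$ at least halves the distance to $\Delta_0$ for all points of $K_\infty$ close to $\Delta_0$.

Let $V$ be the distance to $\Delta_1$. On $\Delta_2$ it equals the distance to $\Delta_0$, because the vectors $f_k-\mathbf 1/3$ are orthogonal. Hence $V(\Phi^my)\le V(y)/2$ for $y\in K_\infty$ with $V(y)$ small. By continuity, for every small $\epsilon$, points sufficiently close to $K_\infty$ with $V\le\epsilon$ keep $V\le\epsilon$ under $\Phi^m$. An orbit in $K$ with a limit point in $\Delta_1$ therefore converges to $\Delta_1$. Any other orbit converges to $\Delta_2$. No orbit has pattern $Q$, a contradiction. \qed

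\end{document}
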